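\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Gauss Maps with Only Fold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed two-sided hypersurface of $\R^{n+1}$, in any dimension $n$, is a $C^1$ limit of hypersurfaces whose Gauss map has only fold singularities.
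The result holds in families and has a version in every ambient manifold. In projective space, it gives dual fronts whose only singularities are cuspidal edges.
Finally, we show that two-sidedness is needed: for $n\geq 3$, the dual front of a deformed hyperplane of $\RP^{n+1}$ always has a singularity other than a cuspidal edge, and so does every projective hedgehog in $\R^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon M\to\R^{n+1}$ be a smooth cooriented immersion of a closed $n$-manifold, and let $\nu\colon M\to S^n$ be its Gauss map. The singular points of $\nu$ are those where the second fundamental form degenerates. They are also the singular points of the dual front, formed by the tangent hyperplanes of $f$. For $n\geq2$, such points are present on every connected hypersurface other than a convex sphere. The mildest ones are the folds of $\nu$, which correspond to cuspidal edges of the dual front. Our subject is the problem of whether all the other singularities can be removed by deforming $f$.

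General position does not achieve this. The Gauss map of a generic surface has cusps as well as folds \cite{BW,BGM}, and the cusps give swallowtails on the dual front. Points of corank two appear for $n\geq3$, and the list of persistent singularities grows with $n$. The question of which singularities are unavoidable has been raised mainly for surfaces. Langevin, Levitt and Rosenberg \cite{LLR} asked whether a generic projective hedgehog in $\R^3$ can be free of swallowtails, and Martinez-Maure \cite{MM} showed that swallowtails occur in every generic eversion of the sphere through hedgehogs. Arnold \cite{Arnold} asked for higher-dimensional versions of the M\"obius theorem on the inflections of a deformed projective line (see also Panov \cite{Panov}). In higher dimensions, Saji, Umehara and Yamada \cite{SUYindex} found an index formula relating the singular strata of a Gauss map with Morin singularities.

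For arbitrary maps between manifolds of the same dimension, Eliashberg \cite{Eliashberg} reduced the simplification of singularities to homotopy theory. The corresponding theory for Lagrangian and Legendrian fronts is due to Entov \cite{Entov} and \'Alvarez-Gavela \cite{AGsimp}. These results do not settle our problem, because the simplified map or front need not come from an immersed hypersurface. One has to simplify one projection of the Legendrian lift of $f$ while a second projection stays non-singular.

We solve the problem for two-sided hypersurfaces of every dimension: after a $C^1$-small perturbation of $f$, the Gauss map has only folds (Theorem \ref{thm: hypersurfaces} and Corollary \ref{cor: gauss}). No condition on $M$ or on $f$ is required. We know of no earlier result of this kind for $n\geq3$. In those dimensions the statement fails for the $C^2$ topology, and it also fails for one-sided hypersurfaces.

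In Section 3, we construct two functions on the cylinder. The first one brings a periodic corrugation to an end inside a convex region. The second one lets a periodic corrugation cross a fold. Both have gradient maps with only folds. The second construction starts from a closed asymptotic curve on a graph. Such curves were studied by Kovaleva, Panov and Arnold (see \cite{GR} for an account), and we close ours by the averaging argument of convex integration \cite{Gromov}, as in \cite{GR}. The use of corrugations goes back to Nash and Kuiper.

In Section 4, we corrugate one coordinate at a time. The two functions of Section 3 keep the singularities of the Hessian simple on slices of increasing dimension. Together with holonomic approximation, this gives our main result, Theorem \ref{thm: main}, which applies to any operator equal to the Hessian up to terms of lower order.

Finally, in Section 5 we apply it to Gauss maps, dual fronts and hedgehogs. We then prove a theorem of M\"obius type: for $n\geq3$, neither the dual front of a deformed hyperplane of $\RP^{n+1}$ nor a projective hedgehog in $\R^{n+1}$ can have only cuspidal edges (Theorem \ref{thm: mobius}). This obstruction vanishes for $n=2$, and we make no claim about the original question of \cite{LLR}.

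\section{Preliminaries}

All manifolds and maps are of class $C^\infty$. A \textbf{field} on a manifold is a smooth field of symmetric bilinear forms. In coordinates we identify it with a symmetric matrix, and we write $\p^2u$ for the Hessian matrix of a function $u$.

Let $A$ be a field and $v\in\ker A_x$. If $V$ is a vector field extending $v$, the derivative of $A(V,V)$ along $v$ does not depend on $V$. We denote it by $C_A(v)$. In any coordinates,
\[C_A(v)=(\p_vA)(v,v).\]

\begin{definition}
The field $A$ is \textbf{simple} at $x$ if $C_A(v)\neq0$ for every non-zero $v\in\ker A_x$. It is simple if this holds at every point. A function $u$ on a flat manifold is simple if $\p^2u$ is.
\end{definition}

Simplicity is an open condition on the $1$-jet of $A$. It is unchanged when $A$ is multiplied by a function without zeros, so it also makes sense for forms with values in a line bundle.

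\begin{lemma}\label{lem: criterion}
Suppose that $A_x$ is degenerate. Then $A$ is simple at $x$ if and only if $\ker A_x$ is a line and the derivative of $\det A$ along this line is non-zero.
\end{lemma}

\begin{proof}
The function $C_A$ is odd, so it has a non-trivial zero if $\dim\ker A_x\geq2$. If the kernel is spanned by $v$, take a basis beginning with $v$. Then $A_x=0\oplus A'$ with $A'$ invertible, and $\p_v\det A=C_A(v)\det A'$.
\end{proof}

A \textbf{fold} is a map-germ equivalent to $(x_1,\dots,x_{n-1},x_n^2)$ under changes of coordinates in the source and target. A \textbf{cuspidal edge} is a map-germ equivalent to $(x_1,\dots,x_{n-1},x_n^2,x_n^3)$. A \textbf{fold map} is a map whose singular points are all folds. The \textbf{hedgehog} with support function $h\colon S^n\to\R$ is the front
\[x_h\colon S^n\to\R^{n+1},\qquad x_h(z)=h(z)z+\operatorname{grad}h(z).\]
It is \textbf{projective} if $h$ is odd. We write $\II$ for the second fundamental form of an immersion.

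\begin{proposition}\label{prop: dictionary}
Let $M$ be an $n$-manifold.
\begin{enumerate}
\item The Gauss map of a cooriented immersion $M\to\R^{n+1}$ is a fold map if and only if $\II$ is simple.
\item All the singular points of the dual front of an immersion $M\to\RP^{n+1}$ are cuspidal edges if and only if $\II$ is simple.
\item All the singular points of $x_h$ are cuspidal edges if and only if $\nabla^2h+hg$ is simple, where $g$ is the round metric.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, the differential of the map takes values in a bundle of rank $n$: the tangent bundle of the sphere, or the bundle of limiting tangent hyperplanes of the front. Up to an isomorphism of this bundle, the differential is the given field, seen locally as a map $TM\to T^*M$. A singular point is a fold (respectively, a cuspidal edge of a front) exactly when it has corank one and the determinant has non-zero derivative along the kernel; see \cite[Chapter III, \S4]{GG} and \cite{SUY}. Now apply Lemma \ref{lem: criterion}.
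\end{proof}

We shall need one result from the theory of the $h$-principle. It is \'Alvarez-Gavela's refinement of the holonomic approximation lemma of Eliashberg and Mishachev \cite{EM}, in the case of a section of $J^2(M,\R)$ whose $1$-jet component is zero.

\begin{theorem}[{\cite[Theorem 1.5]{AGhol}}]\label{thm: holonomic}
Let $M$ be a closed Riemannian $n$-manifold, $K$ the $(n-1)$-skeleton of a smooth triangulation, $Q$ a field on $M$ and $\eps>0$. There exist a diffeomorphism $F$ of $M$ and a function $u\colon M\to\R$ such that $\|u\|_{C^1}<\eps$ on all of $M$ and $|\nabla^2u-Q|<\eps$ on a neighbourhood of $F(K)$.
\end{theorem}

\section{Simple functions on the cylinder}

We set $S^1=\R/2\pi\mathbb Z$ and denote by $Z=\R\times S^1$ the flat cylinder, with coordinates $(x,\theta)$.

\begin{example}\label{ex: sum}
The function $f(x)+g(\theta)$ is simple at every point where $f''\neq0$ and $(g'',g''')\neq(0,0)$. On the other hand, the Hessian of $x^3/6+\cos2\theta$ vanishes at four points of the circle $x=0$, so this function is not simple. Crossings of this kind appear whenever two corrugations are superposed.
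\end{example}

\subsection{Corrugations}

Given a compact interval $I\subset(-\infty,0]$, possibly a point, let $\mathcal G(I)$ be the set of $g\in C^\infty(S^1)$ such that every element of $I$ is a regular value of $g''$ with exactly four preimages. This is an open subset of $C^\infty(S^1)$.

\begin{lemma}\label{lem: connected}
Any two elements of $\mathcal G(I)$ are joined by a smooth path in $\mathcal G(I)$.
\end{lemma}

\begin{proof}
If $g\in\mathcal G(I)$, the preimage of $I$ under $g''$ consists of four disjoint arcs (or points). On the four complementary arcs, $g''$ lies alternately above and below $I$. Given $g_0,g_1\in\mathcal G(I)$, compose $g_0''$ with an isotopy of the circle until its arcs of each kind agree with those of $g_1''$, and then interpolate linearly. This gives a path $\psi_t$ from $g_0''$ to $g_1''$ along which every element of $I$ is a regular value with four preimages.

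Let $m_t=\int\psi_t$. Choose continuous families of bump functions $\beta_t^+,\beta_t^-\geq0$ of integral $1$, supported where $\psi_t$ is above and below $I$, respectively. The functions
\[\psi_t+\max(-m_t,0)\beta_t^+-\max(m_t,0)\beta_t^-\]
have the same property and have mean zero. Integrating twice, we get a path from $g_0$ to $g_1$ in $\mathcal G(I)$. It can be made smooth because $\mathcal G(I)$ is open.
\end{proof}

\begin{lemma}\label{lem: slow}
Let $Q\subset Z$ be compact, and let $g(x,\theta)$ be a function such that $g_{\theta\theta}$ and $g_{\theta\theta\theta}$ have no common zero on $Q$. There is a constant $K$ such that $f(x)+g(x,\theta)$ is simple on $Q$ whenever $f''\geq K$ and $|f'''|\leq1$ on $Q$.
\end{lemma}

\begin{proof}
Let $v=(v_1,v_2)$ be a unit vector in the kernel of the Hessian. The first row gives $v_1=O(1/K)$, and the second row then gives $g_{\theta\theta}=O(1/K)$. Hence $g_{\theta\theta\theta}$ is bounded away from zero for large $K$. The third derivative along $v$ is $g_{\theta\theta\theta}v_2^3+O(1/K)$, which is non-zero.
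\end{proof}

Let $\varphi$ be a function without critical points near a compact set $Q\subset Z$. Suppose that $A$ is a field with $A(v,v)\neq0$ for all non-zero $v\in\ker d\varphi$. Then there is a unique function $D_A$ such that $A+D_A\,d\varphi^2$ is degenerate, and $D_A$ vanishes exactly where $A$ is degenerate.

\begin{lemma}\label{lem: corrugation}
Let $\mathcal A$ be a $C^1$-compact set of such fields. Let $h_j$ be functions of one variable such that, on $\varphi(Q)$, the $h_j'$ tend uniformly to zero and the $h_j''$ are uniformly bounded. Assume that, along any subsequence and for any $z_j\in Q$ and $A_j\in\mathcal A$,
\begin{equation}\label{eq: steep}
h_j''(\varphi(z_j))-D_{A_j}(z_j)\to0\quad\Longrightarrow\quad|h_j'''(\varphi(z_j))|\to\infty.
\end{equation}
Then, for large $j$, the field $A+\p^2(h_j\circ\varphi)$ is simple on $Q$ for all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
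Otherwise, along a subsequence, there are $A_j$, $z_j$ and unit kernel vectors $v_j$ on which the cubic form vanishes. We may assume that $A_j\to A$, $z_j\to z$, $v_j\to v$ and $h_j''(\varphi(z_j))\to d$. Since
\[\p^2(h_j\circ\varphi)=h_j''\,d\varphi^2+h_j'\,\p^2\varphi,\]
the vector $v$ lies in the kernel of $A+d\,d\varphi^2$ at $z$. Thus $d=D_A(z)$. Moreover $d\varphi(v)\neq0$, as otherwise $A(v,v)=0$. The value of the cubic form on $v_j$ is $h_j'''\,d\varphi(v_j)^3+O(1)$. It is unbounded by \eqref{eq: steep}, a contradiction.
\end{proof}

\subsection{Ends of a corrugation}

Our first model ends a corrugation by joining its folds in pairs along a U-shaped curve.

\begin{proposition}\label{prop: end}
Let $\mathcal B$ be a compact set of positive definite $2\times2$ matrices. For every sufficiently large $L$ there is a function $E\colon Z\to\R$ such that $E=0$ for $x\leq0$, $E=L\cos2\theta$ for large $x$, and $B+\p^2E$ is simple for all $B\in\mathcal B$.
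\end{proposition}

We first treat the turn itself.

\begin{lemma}\label{lem: ridge}
Let $\mathcal B$ be as above, $I\subset(-\infty,0)$ a compact interval and $0<r<1$. There is a function $\rho\colon Z\to\R$ such that:
\begin{enumerate}
\item $\rho$ is supported in $\{x>0,\ |\theta-\pi|<r\}$;
\item $\rho(x,\theta)=\rho_\infty(\theta)$ for $x\geq r$, where $\rho_\infty\in\mathcal G(I)$;
\item $B+\p^2\rho$ is simple for all $B\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the half-strip of (1), take a smooth embedded U-shaped curve whose part in $x\geq r/2$ consists of the two rays $\theta=\pi\pm r/2$. Let $\varphi$ be the signed distance to it on a thin closed tubular neighbourhood. The functions $D_B=-1/B^{-1}(d\varphi,d\varphi)$ take values in a compact interval $I'\subset(-\infty,0)$, which we choose to contain $I$.

Choose an even function $\psi$ with compact support and integral zero which takes each value in $I'$ exactly twice, with non-zero derivative. Then $\psi=h''$ for a function $h$ with compact support. The functions $h_j(s)=j^{-2}h(js)$ satisfy the hypotheses of Lemma \ref{lem: corrugation} on the part $x\leq r+1$ of the tubular neighbourhood. For large $j$, let $\rho$ be $h_j\circ\varphi$ extended by zero. It is independent of $x$ for $x\geq r$, so (3) holds everywhere. The function $\rho_\infty''$ consists of two disjoint copies of $\psi$ with rescaled argument, which gives (2).
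\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: end}]
Let $I\subset(-\infty,0)$ be a compact interval containing the numbers $-\det B/B_{11}$ for $B\in\mathcal B$. If $g\in\mathcal G(I)$, the field $B+g''d\theta^2$ is simple. Indeed, it degenerates only where $g''=-\det B/B_{11}$, and there $g'''\neq0$ and the kernel has non-zero $\theta$-component.

If $4L>|\min I|$, then $L\cos2\theta\in\mathcal G(I)$. Take $\rho$ from Lemma \ref{lem: ridge}. By Lemma \ref{lem: connected}, there is a smooth path $g_s$ in $\mathcal G(I)$ with $g_s=\rho_\infty$ for $s\leq0$ and $g_s=L\cos2\theta$ for $s\geq1$. Put $E=\rho$ for $x\leq r$ and $E=g_{\eps(x-r)}(\theta)$ for $x\geq r$. In the second region, the $1$-jet of $B+\p^2E$ is within $O(\eps)$ of the $1$-jet of one of the fields $B+g_s''d\theta^2$. By compactness, it is simple for small $\eps$.
\end{proof}

\subsection{Crossing of a fold and a corrugation}

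Our second model removes the four crossings of Example \ref{ex: sum}. The modification is not confined to neighbourhoods of these points; it goes all the way round the cylinder.

\begin{theorem}\label{thm: crossing}
There is a function $\Lambda\colon Z\to\R$ with compact support such that
\[U(x,\theta)=\frac{x^3}{6}+\cos2\theta+\Lambda(x,\theta)\]
is simple.
\end{theorem}

We build $U$ separately near the closed curve
\[\Gamma\colon\quad (x,\theta)=(\cos t,\ t+\sin2t),\qquad t\in\R/2\pi\mathbb Z,\]
and on its two sides. For $0<t<\pi$, the coordinate $x$ is decreasing and $0<\theta<\pi$. The other half of $\Gamma$ is the reflection of this arc in $\theta=0$. Hence $\Gamma$ is embedded, and it meets the lines $\theta=0$ and $\theta=\pi$ only at $(1,0)$ and $(-1,\pi)$. It divides $Z$ into two closed regions $Z_+$ and $Z_-$, containing the ends $x\to+\infty$ and $x\to-\infty$. These are exchanged by the symmetry $(x,\theta)\mapsto(-x,\theta+\pi)$.

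Let $\gamma(s)$ be the parametrisation of $\Gamma$ by arc length, $T=\gamma'$, and $N$ the unit normal pointing into $Z_+$. Write $T'=\kappa N$. Using dots for derivatives in $t$, we have
\[\ddot x\dot\theta-\dot x\ddot\theta=-(3+4\sin^2t)\cos t.\]
Therefore
\begin{equation}\label{eq: curvature}
\kappa=-x\cdot(\text{a positive smooth function on }\Gamma).
\end{equation}

\begin{lemma}\label{lem: asymptotic}
There exist a function $u_0$ near $\Gamma$ with non-degenerate Hessian and a positive function $e$ on $\Gamma$ with the following property. In the coordinates $X(s,\tau)=\gamma(s)+\tau e(s)N(s)$,
\[\p^2u_0(X_s,X_s)=\tau\,\ell(s)+O(\tau^2),\qquad\ell>0.\]
\end{lemma}

\begin{proof}
The velocities of $\Gamma$ at $t=0,\pi/2,-\pi/2$ are $(0,3)$, $(-1,-1)$ and $(1,-1)$. They span the plane positively, and so do the corresponding normals. The vectors $\oint bN\,ds$ with $b>0$ smooth thus form a dense convex cone, which must be the whole plane. Choose $b>0$ with $\oint bN\,ds=0$, and a periodic vector function $p$ with $p'=bN$. Since $\oint T\,ds=(0,2\pi)\neq0$, we can add a constant to $p$ so that $\oint\langle p,T\rangle\,ds=0$. There is then a function $u_0$ near $\Gamma$ whose gradient along $\Gamma$ is $p$. On $\Gamma$,
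\[\p^2u_0(T,T)=0,\qquad\p^2u_0(T,N)=b,\]
so the Hessian has determinant $-b^2\neq0$.

In the coordinates $\gamma(s)+yN(s)$, write $\p^2u_0(\p_s,\p_s)=m(s)y+O(y^2)$. Adding $-K\kappa y^2/2$ to $u_0$ does not change its gradient along $\Gamma$, and it replaces $m$ by $m+K\kappa^2$. We may therefore assume that the mean value $c$ of $m/b$ is positive. Define a periodic function $e>0$ by $2e'/e=c-m/b$. On the curve $y=\tau e(s)$ we have $X_s=\p_s+\tau e'\p_y$, and so
\[\p^2u_0(X_s,X_s)=\tau(me+2be')+O(\tau^2)=\tau\,bce+O(\tau^2).\qedhere\]
\end{proof}

\begin{lemma}\label{lem: sides}
There are functions $u_+,u_-\colon Z\to\R$ such that:
\begin{enumerate}
\item $u_\pm$ is simple on $Z_\pm$, and equals $x^3/6+\cos2\theta$ when $\pm x$ is large;
\item $\pm\p^2u_\pm$ is positive definite along $\Gamma$;
\item $u_\pm|_\Gamma=xq_\pm$ for some positive smooth functions $q_\pm$ on $\Gamma$.
\end{enumerate}
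\end{lemma}

\begin{proof}
Choose $0<r<1/2$ so small that $\Gamma$ misses the half-strips
\[H=\{x\leq2r,\ |\theta|\leq r\},\qquad H'=\{x\geq-2r,\ |\theta-\pi|\leq r\}.\]
Then $H$ is disjoint from $Z_+$. Let $g_0$ be an even function on $S^1$ with $g_0''=1$ outside $(-r,r)$. Apply Lemma \ref{lem: ridge} to the identity matrix and $I=\{-1\}$, and put $g_1=g_0+\rho_\infty$. Outside $(-r,r)$, the function $g_1''$ has exactly four zeros. They are non-degenerate and lie in $|\theta-\pi|<r$.

Choose $\beta^+\geq0$ supported in $(-r,r)$ with $g_1''+\beta^+>0$ on that interval. Choose $\beta^-\geq0$ with the same integral, supported in the part of $|\theta-\pi|<r$ where $g_1''<0$. Let $g_2''=g_1''+\beta^+-\beta^-$, so that $g_2\in\mathcal G(\{0\})$. Let $a(x)$ increase from $0$ to $1$ on a compact interval $J\subset(r,2r)$ and be locally constant elsewhere. Define
\[
u_+=\begin{cases}
f(x)+g_0(\theta)+\rho(x,\theta),&x\leq r,\\
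f(x)+(1-a(x))g_1(\theta)+a(x)g_2(\theta),&x\geq r,
\end{cases}
\]
where $f''>0$ everywhere, $f''=1$ for $x\leq r$, and $f''$ is a large constant on $J$. By Lemma \ref{lem: ridge}, Lemma \ref{lem: slow} and Example \ref{ex: sum}, the function $u_+$ is simple outside $H$. Outside $H\cup H'$ its Hessian is positive definite: it is diagonal with positive entries for $x\notin J$, while for $x\in J$ we have $(u_+)_{\theta\theta}=1$ and $f''$ is large. This gives (2).

The zeros of $x$ on $\Gamma$ are the points $(0,\pm\pi/2)$, and they are non-degenerate. Since $g_0$ is even, $u_+$ has the same value at both. After adding a constant to $f$, we have $u_+|_\Gamma=xq_+$ with $q_+$ smooth. After adding a large multiple of $x$ to $f$, we have $q_+>0$. This gives (3).

Next we change $f$ on $x>2$, keeping $f''>0$, so that $f=x^3/6$ for $x\geq R$. This is possible because, for large $R$,
\[f'(2)<\frac{R^3/6-f(2)}{R-2}<\frac{R^2}{2}.\]
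Over an interval of length one in $x$, we then deform $g_2$ into $\cos2\theta$ along a path given by Lemma \ref{lem: connected}. If the interval is far enough to the right, the result is simple by Lemma \ref{lem: slow}. This gives (1).

The same construction, ending with $-\cos2\theta$ instead, gives a function $\tilde u_+$. We set $u_-(x,\theta)=-\tilde u_+(-x,\theta+\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: crossing}]
We use the coordinates $(s,\tau)$ of Lemma \ref{lem: asymptotic}. Consider the operator
\[\mathcal Lu=\p^2u(X_s,X_s)=u_{ss}-du(X_{ss})=u_{ss}+\alpha u_s+\beta u_\tau,\]
where $X_{ss}=-\alpha X_s-\beta X_\tau$. It is of first order in $\tau$, and $\beta=-\kappa/e$ on $\Gamma$. By \eqref{eq: curvature} and Lemma \ref{lem: sides}(3), each of $\beta$, $u_+$ and $u_-$ is the product of $x(\gamma(s))$ and a positive function of $s$, up to $O(\tau)$. Completing the square, we obtain
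\begin{equation}\label{eq: sign}
\beta u_\pm\geq-C\tau^2\quad\text{near }\Gamma.
\end{equation}

Let $\zeta$ be a cut-off function equal to $1$ near $\Gamma$ and supported in a thin collar on which $u_0$ is defined and both $\p^2u_\pm$ are definite. Fix $\eps>0$ so small that the Hessians of $u_\pm+\eps\zeta u_0$ are still definite on the support of $\zeta$. Let $\chi$ be a non-decreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $\chi\geq0$ and $\chi''$ is bounded, we have $\chi'\leq C\sqrt\chi$. For small $\delta>0$, put
\[U_1=\eps u_0+\chi(\tau/\delta)u_++\chi(-\tau/\delta)u_-\quad\text{for }|\tau|\leq3\delta,\]
and $U_1=u_\pm+\eps\zeta u_0$ on the rest of $Z_\pm$. The Hessian of $U_1$ is non-degenerate for $|\tau|\leq\delta$ and for $2\delta\leq|\tau|\leq3\delta$. Moreover, $U_1$ is simple outside the two annuli $\delta<|\tau|<2\delta$.

We claim that $\mathcal LU_1$ has the sign of $\tau$ for $0<|\tau|\leq3\delta$. For $\tau>0$,
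\[\mathcal LU_1=\eps\mathcal Lu_0+\chi\,\mathcal Lu_++\delta^{-1}\chi'\beta u_+ .\]
The first two terms add up to at least $c\eps\tau+c\chi$, where $c>0$ is independent of $\delta$. The third one vanishes unless $\delta\leq\tau\leq2\delta$. There, by \eqref{eq: sign}, it is at least
\[-C_1\delta\sqrt\chi\geq-c\chi-C_2\delta^2.\]
The sum is therefore positive if $\delta$ is small. For $\tau<0$ the same estimates apply to $-\mathcal LU_1$. This proves the claim, and we fix such a $\delta$.

It remains to corrugate the two annuli. Consider $Q=\{\delta/2\leq\tau\leq3\delta\}$; the other side is treated in the same way. By the claim, the function $D=D_A$ is defined on $Q$ for $A=\p^2U_1$ and $\varphi=\tau$. It has no zeros outside $\delta<\tau<2\delta$. Take $K>\max|D|$. Let $\omega\colon[0,\infty)\to[0,K]$ be equal to $K\cos2\pi t$ near $t=0$, with $\omega'<0$ on $(0,1)$ and $\omega=0$ on $[1,\infty)$. For integers $j\geq3$, define $h_j$ by $h_j=0$ near $\delta/2$ and
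\[
h_j''(\tau)=\begin{cases}
K\cos(2\pi j\tau/\delta),&\tau\in[\delta,2\delta],\\
\omega\big(j\operatorname{dist}(\tau,[\delta,2\delta])/\delta\big),&\text{otherwise}.
\end{cases}
\]
Then $h_j$ and $h_j'$ are $O(1/j)$ on $[\delta/2,3\delta]$.

To check \eqref{eq: steep}, suppose that $z_j\to z$ and $h_j''(\tau(z_j))\to D(z)$. If $\tau(z_j)\in[\delta,2\delta]$, then $|h_j'''|\to\infty$ because $|D(z)|<K$. If $\tau(z_j)\notin[\delta,2\delta]$, then $D(z)\neq0$, so $0<D(z)<K$. The argument of $\omega$ then stays in a compact subset of $(0,1)$, and again $|h_j'''|\to\infty$.

By Lemma \ref{lem: corrugation}, $U_1+h_j(\tau)$ is simple on $Q$ for large $j$. On $[5\delta/2,3\delta]$ the functions $h_j$ are affine and tend to zero, while $\p^2U_1$ is definite. We can thus cut $h_j$ off there without creating degenerate points. The resulting function $U$ is simple, and it equals $x^3/6+\cos2\theta$ for large $|x|$.
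\end{proof}

\section{Simple fields in higher dimensions}

Let $M$ be a closed Riemannian $n$-manifold. A \textbf{Hessian operator} on $M$ is an operator of the form
\[A[u]=\nabla^2u+b(j^1u),\]
where $b$ is a smooth fibre-preserving map from a neighbourhood of the zero section of $J^1(M,\R)$ to the bundle of symmetric bilinear forms. In any chart, $A[u]$ is the sum of $\p^2u$ and a smooth function of $(x,u,\p u)$. Our main result is the following.

\begin{theorem}\label{thm: main}
For every Hessian operator $A$ on $M$ and every $\eps>0$, there is a function $u$ with $\|u\|_{C^1}<\eps$ such that $A[u]$ is simple. If $A$ depends smoothly on a parameter in a compact manifold $P$, possibly with boundary, then $u$ can be chosen to depend smoothly on the parameter.
\end{theorem}

The proof needs a quantitative form of simplicity on slices. Let $A$ be a field on $\R^n$, with coordinates $X=(X_1,\dots,X_n)$. We denote by $A^{(k)}$ its upper left $k\times k$ block, and set
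\[\sigma_k(A)=\min\big\{|A^{(k)}v|+|(\p_vA^{(k)})(v,v)|:v\in\R^k,\ |v|=1\big\}.\]
This is a Lipschitz function of the $1$-jet of $A$. It is positive exactly where the restriction of $A$ to the slice parallel to $\R^k\times\{0\}$ is simple.

\begin{definition}
A family of fields or functions on $\R^n$ is \textbf{bounded} if, for each $m\geq0$, the derivatives of order $m$ of all its members have a common bound. A family of fields is \textbf{uniformly $k$-simple} if $\sigma_k$ has a positive lower bound over all members and all points.
\end{definition}

\subsection{Adding one variable}

\begin{lemma}\label{lem: step}
Let $1\leq k<n$, and let $\mathcal A$ be a bounded, uniformly $k$-simple family. There is a constant $C$ with the following property. For every small enough $\eta>0$, and every integer $N$ large enough in terms of $\eta$, there is a bounded family of functions $W_A$, $A\in\mathcal A$, such that:
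\begin{enumerate}
\item the fields $A+\p^2W_A$ are uniformly $(k+1)$-simple;
\item $W_A=\eta\cos2NX_{k+1}$ wherever all the eigenvalues of $A^{(k)}$ have absolute value greater than $C\eta^{1/3}$;
\item $W_A(X)$ is a smooth function of the $1$-jet of $A$ at $X$ and of $X_{k+1}$ modulo $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>0$ with $\sigma_k\geq2c$ on $\mathcal A$. We write $A'=A^{(k)}$ and $y=(X_1,\dots,X_k)$.

\emph{A normalised equation for the degenerate set.} At each point, at most one eigenvalue of $A'$, counted with multiplicity, has absolute value less than $c$. Otherwise, the plane spanned by two such eigenvectors would contain a unit vector $v$ with $(\p_vA')(v,v)=0$ and $|A'v|<c$.

Let $\Omega$ be the open set where $A'$ has an eigenvalue $\lambda$ with $|\lambda|<c/2$. On $\Omega$, this eigenvalue is at distance at least $c/2$ from the others, and its unit eigenvectors $v$ satisfy $|(\p_vA')(v,v)|>c$. Hence there is a unique $\lambda$-eigenvector $e$ with
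\[(\p_eA')(e,e)=1.\]
Its length is bounded above and below by positive constants. Put $\xi=A'(e,e)=\lambda|e|^2$. Both $e$ and $\xi$ are smooth functions of the $1$-jet of $A$, and their derivatives of each order are bounded on $\Omega$, uniformly in $A$. We have
\begin{equation}\label{eq: xi}
A'e=O(|\xi|),\qquad d\xi(e)=1+2A'(e,\p_ee)=1+O(|\xi|).
\end{equation}

Take $U$ and $\Lambda$ from Theorem \ref{thm: crossing}, with $\Lambda$ supported in $|x|<R$. Put $\eps=\eta^{1/3}$ and $G(x,S)=\cos2S+\Lambda(x,S)$. For $S\in S^1$, define
\[w(X,S)=\eps^3G(\xi(X)/\eps,S)\quad\text{if }X\in\Omega,\qquad w(X,S)=\eps^3\cos2S\quad\text{otherwise}.\]
The term involving $\Lambda$ is supported where $|\lambda|\leq C\eps$, so $w$ is smooth for small $\eps$. We set
\[W_A(X)=w(X,NX_{k+1}).\]
For fixed $\eta$ and $N$ this is a bounded family, and it satisfies (2) and (3).

\emph{The frozen field.} Regard $X_{k+1},\dots,X_n$ as constants, and consider the field
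\[\Phi=(A'\oplus0)+\p^2_{y,S}w\]
in the $k+1$ variables $(y,S)$. We claim that $\Phi$ is simple for small $\eps$.

If $X\notin\Omega$ or $|\xi|>R\eps$, then $A'$ is non-degenerate, and locally $\Phi=A'\oplus(-4\eps^3\cos2S)$. This field is simple.

Suppose now that $x=\xi/\eps$ lies in $[-R,R]$, and that $(v,s)\neq0$ is a kernel vector of $\Phi$ with $C_\Phi(v,s)=0$. Write $v=\eps(ae+z)$ with $z\perp e$, and normalise so that $a^2+s^2+|z|^2=1$. Put $\bar v=ae+z$. After dividing by $\eps$ and $\eps^3$, respectively, the kernel equations are
\begin{align}
A'\bar v+\eps\big(G_{xx}\,d\xi(\bar v)+G_{xS}\,s\big)\nabla_y\xi+\eps^2G_x(\p_y^2\xi)\bar v&=0,\label{eq: row1}\\
G_{xS}\,d\xi(\bar v)+G_{SS}\,s&=0.\label{eq: row2}
\end{align}
By \eqref{eq: xi} and \eqref{eq: row1}, $A'z=O(\eps)$. Since $|A'z|\geq c|z|$, it follows that $z=O(\eps)$ and $d\xi(\bar v)=a+O(\eps)$. We take the scalar product of \eqref{eq: row1} with $e$, use $A'(e,\bar v)=a\eps x$, and divide by $\eps$. Together with \eqref{eq: row2}, this gives
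\[(x+G_{xx})a+G_{xS}s=O(\eps),\qquad G_{xS}a+G_{SS}s=O(\eps).\]
In other words, $(\p^2U)(a,s)=O(\eps)$ at the point $(x,S)$.

The first three derivatives of $\xi/\eps$ along $v$ are $a+O(\eps)$, $O(\eps)$ and $O(\eps^2)$. Also, $(\p_vA')(v,v)=\eps^3(a^3+O(\eps))$. Hence
\[0=\eps^{-3}C_\Phi(v,s)=a^3+\p_{(a,s)}^3G+O(\eps)=\p^3_{(a,s)}U+O(\eps).\]
As $a^2+s^2=1+O(\eps^2)$, this contradicts the simplicity of $U$ on the compact set $[-R,R]\times S^1$ once $\eps$ is small. The claim follows.

This argument uses only the inequality $\sigma_k\geq2c$ and a bound on the $4$-jet of $A$ at the point in question. It therefore applies, with a single threshold for $\eps$, to every jet in the compact closure of the set of $4$-jets of members of $\mathcal A$. For fixed $\eps$, the $1$-jet of $\Phi$ depends continuously on this $4$-jet and on $S$. Thus $\sigma_{k+1}(\Phi)$ has a positive lower bound, which depends on $\eps$ but not on $A$, $X$ or $S$.

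\emph{The substitution $S=NX_{k+1}$.} On a slice parallel to $\R^{k+1}\times\{0\}$, use the coordinates $(y,S)$ with $S=NX_{k+1}$. In these coordinates, the last row and column of the restriction of $A$ acquire a factor $1/N$. So does every derivative in $S$ which falls on the variable $X$ of $A(X)$ or of $w(X,S)$. Consequently, the $1$-jet of the restriction of $A+\p^2W_A$ differs from that of $\Phi$ by $O(1/N)$, uniformly for fixed $\eta$. For large $N$, the quantity $\sigma_{k+1}$ computed in these coordinates has a positive lower bound. The change back to $(y,X_{k+1})$ is a fixed linear map, so (1) holds.
\end{proof}

\subsection{Corrugation of a slab}

\begin{proposition}\label{prop: slab}
Let $B$ be a field on $\R^n$ which is $2\pi$-periodic in $x_2,\dots,x_n$, positive definite for $x_1\notin(0,\pi)$, and equal to the identity for large $|x_1|$. There exist a constant $c$ and, for all large integers $j$, functions $W_j$ such that:
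\begin{enumerate}
\item the $W_j$ form a bounded family;
\item $W_j$ is $2\pi j$-periodic in $X_2,\dots,X_n$ and supported in $-c\leq X_1\leq\pi j+c$;
\item the fields $B(X/j)+\p^2W_j(X)$ are uniformly $n$-simple.
\end{enumerate}
If $B$ depends smoothly on a parameter in $P$, and is the identity outside a fixed range of $x_1$, then the $W_j$ can be chosen smooth in the parameter, with uniform constants.
\end{proposition}

\begin{proof}
We prove the statement with $k$ in place of $n$ in (3), by induction on $k$. The constant $c$ and the lower bound for $j$ may increase at each step. Let $\mu>0$ be a lower bound for the eigenvalues of $B$ on $x_1\notin(0,\pi)$. Note that the first derivatives of $B(X/j)$ are $O(1/j)$.

For $k=1$, take $4L>\max|B_{11}|$. There is a function $E_1\colon\R\to\R$ which equals $-L\cos2t$ for $t\geq0$, vanishes for large negative $t$, and satisfies $E_1''\geq-\mu/2$ for $t\leq0$. To obtain it, extend $4L\cos2t$ to $t\leq0$ as a non-negative function vanishing for $t\leq-1$, and integrate twice. Then cut off the resulting affine tail over an interval $[-2R,-R]$. This creates a second derivative of size $O(1/R)$, which is small for large $R$.

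Let $W_j=E_1(X_1)$ for $X_1\leq\pi j$ and $W_j=E_1(\pi j-X_1)$ for $X_1\geq0$. The two formulas agree on $[0,\pi j]$. Outside this interval, $B_{11}+W_j''\geq\mu/2$. On the interval, $B_{11}+W_j''=B_{11}+4L\cos2X_1$ has derivative $-8L\sin2X_1+O(1/j)$, and the function and its derivative cannot both be small. This settles the case $k=1$.

Suppose that $W_j$ and $c$ have been found for some $k<n$. We apply Lemma \ref{lem: step} to the family $A_j=B(X/j)+\p^2W_j$, with $C\eta^{1/3}<\mu$. This gives a bounded family $V_j$, with the required periodicity, such that the fields $A_j+\p^2V_j$ are uniformly $(k+1)$-simple. In the two outer regions $X_1<-c$ and $X_1>\pi j+c$ we have
\[A_j=B(X/j),\qquad V_j=\eta\cos2NX_{k+1}.\]
It remains to bring this corrugation to an end in both regions.

Given a positive definite matrix $B_0$ of size $k+1$, let $\bar B_0$ be the Schur complement of the block with indices $2,\dots,k$ (so $\bar B_0=B_0$ if $k=1$). It is a positive definite form in the variables $(X_1,X_{k+1})$. If $E$ is a function of these two variables, the coordinate projection maps the kernel of $B_0+\p^2E$ isomorphically onto that of $\bar B_0+\p^2E$, and it preserves the cubic form. So the first field is simple if and only if the second is.

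Let $\mathcal B$ consist of the matrices $\bar B_0$, where $B_0=B^{(k+1)}(x)$ and $x_1\notin(0,\pi)$, together with their images under the reflection of the first variable. This compact set does not depend on $\eta$ or $N$. We take $N$ so large that Proposition \ref{prop: end} applies to $\mathcal B$ with $L=\eta N^2$, and we let $E$ be the function it provides. In the left and right outer regions, we replace $V_j$ by
\[N^{-2}E\big(N(X_1+c'),NX_{k+1}\big)\quad\text{and}\quad N^{-2}E\big(N(\pi j+c'-X_1),NX_{k+1}\big),\]
respectively. If $c'$ is large, independently of $j$, these functions agree with $V_j$ near $X_1=-c$ and near $X_1=\pi j+c$. The new $V_j$ form a bounded family supported in $-c'\leq X_1\leq\pi j+c'$.

With $B(X/j)$ frozen at any of its values in the outer regions, the resulting fields are simple on the $(k+1)$-dimensional slices. They are uniformly so, because these values lie in a compact set and $E$ is independent of $x$ on each end of the cylinder. Unfreezing $B(X/j)$ changes the $1$-jets by $O(1/j)$. Hence $W_j+V_j$ has the required properties for large $j$.

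In the presence of a parameter, we apply Lemma \ref{lem: step} to the family indexed by both $j$ and the parameter. All the other choices can be made independently of the parameter, and smoothness follows from Lemma \ref{lem: step}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $Q$ be a multiple of the metric so large that $Q+A[0]$ is positive definite for all values of the parameter. By Theorem \ref{thm: holonomic}, there is a function $u_0$ with $\|u_0\|_{C^1}<\eps/2$ such that $A[u_0]$ is positive definite near $F(K)$ for all values of the parameter. Let $Y$ be the compact set of points where $A[u_0]$ fails to be positive definite for some value of the parameter. It lies in $M\setminus F(K)$, which is a finite disjoint union of open cells diffeomorphic to $\R^n$. We treat each cell $\Delta$ separately.

Let $T^{n-1}=(\R/2\pi\mathbb Z)^{n-1}$. The manifold $[-2,\pi+2]\times T^{n-1}$ embeds in $\R^n$. After a translation and a dilation, the image of $(0,\pi)\times T^{n-1}$ contains any given compact set. We can therefore embed $[-2,\pi+2]\times T^{n-1}$ in $\Delta$ so that $Y\cap\Delta$ lies in $(0,\pi)\times T^{n-1}$. In the resulting coordinates,
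\[A[u_0+w]=\p^2w+\tilde b(x,w,\p w),\]
and the field $B(x)=\tilde b(x,0,0)=A[u_0]$ is positive definite for $x_1\notin(0,\pi)$. We extend $B$ from $-1\leq x_1\leq\pi+1$ to all values of $x_1$ by interpolating with the identity matrix.

Take $W_j$ from Proposition \ref{prop: slab}, and put $w_j(x)=j^{-2}W_j(jx)$. Then $\|w_j\|_{C^1}=O(1/j)$, and for large $j$ the support of $w_j$ lies in $(-1,\pi+1)\times T^{n-1}$. On this region, the matrix of $A[u_0+w_j]$ at the point $X/j$ is
\[\p^2W_j(X)+\tilde b\big(X/j,\ j^{-2}W_j(X),\ j^{-1}\p W_j(X)\big).\]
As a function of $X$, it differs from $\p^2W_j+B(X/j)$ by $O(1/j)$ in the $C^1$ norm. By Proposition \ref{prop: slab}(3), it is simple for large $j$. Simplicity is not affected by the rescaling, so $A[u_0+w_j]$ is simple on this region.

Let $u$ be the sum of $u_0$ and one such function $w_j$ for each cell. Outside the regions just considered, $A[u]=A[u_0]$ is positive definite. Hence $A[u]$ is simple, and $\|u\|_{C^1}<\eps$ for large $j$.
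\end{proof}

\section{Gauss maps and wave fronts}

\subsection{Two-sided hypersurfaces}

\begin{theorem}\label{thm: hypersurfaces}
Let $M$ be a closed $n$-manifold, and let $V$ be an $(n+1)$-manifold with a torsion-free connection. Every cooriented immersion $f\colon M\to V$ is a $C^1$ limit of immersions whose second fundamental form is simple. The same holds for smooth families of cooriented immersions parametrised by a compact manifold.
\end{theorem}

\begin{proof}
Extend $f$ to an immersion $M\times(-\delta,\delta)\to V$ and pull back the connection. Let $z$ be the last coordinate. The graph $f_u(x)=(x,u(x))$ has the conormal form $dz-du$. With respect to it, the second fundamental form is
\[\II(\p_a,\p_b)=\p_a\p_bu+(dz-du)\big(\Gamma(\p_af_u,\p_bf_u)\big),\]
where $\Gamma$ now denotes the Christoffel symbols at $f_u(x)$. This is a Hessian operator, so Theorem \ref{thm: main} applies. For a family, we choose the extensions smoothly in the parameter.
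\end{proof}

If $f$ is an embedding, so is every $C^1$-close map, and the two are isotopic.

\begin{corollary}\label{cor: gauss}
Every cooriented immersion of a closed $n$-manifold in $\R^{n+1}$ is a $C^1$ limit of immersions with the following properties:
\begin{enumerate}
\item the Gauss map is a fold map, so at most one principal curvature vanishes at each point;
\item every height function has only Morse and birth-death critical points;
\item the Gauss map is $C^\infty$-stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Theorem \ref{thm: hypersurfaces} and Proposition \ref{prop: dictionary}. Near a critical point of a height function $h$, the hypersurface is the graph of $h$ over its tangent hyperplane, and $\II$ is a non-vanishing multiple of $\p^2h$. So either $\p^2h$ is non-degenerate, or its kernel is a line along which the third derivative of $h$ is non-zero. This is (2).

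Simplicity of $\II$ is a $C^3$-open condition, so we may make a further generic perturbation. Consider the $r$-tuples of $2$-jets of immersions, at distinct points, which have the same unit normal and second fundamental forms of corank one. They form a submanifold of the multijet space. By multijet transversality, the restriction of $\nu$ to its singular set generically has normal crossings. A fold map of a closed manifold with this property is stable \cite[Chapter III, \S4]{GG}, which gives (3).
\end{proof}

\begin{corollary}\label{cor: fronts}
The following hold for every $n$.
\begin{enumerate}
\item Every closed two-sided hypersurface of $\RP^{n+1}$ is a $C^1$ limit of hypersurfaces whose dual fronts have no singularities other than cuspidal edges.
\item Every function on $S^n$ is a $C^1$ limit of support functions of hedgehogs with no singularities other than cuspidal edges.
\item Every function on the torus $T^n$ is a $C^1$ limit of functions whose gradient $T^n\to\R^n$ is a fold map.
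\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Theorem \ref{thm: hypersurfaces}. For (2) and (3), given a function $h$, apply Theorem \ref{thm: main} to the operators $\nabla^2(h+u)+(h+u)g$ and $\p^2(h+u)$. The conclusions follow from Proposition \ref{prop: dictionary} and the fold criterion used in its proof.
\end{proof}

\begin{remark}
For $n\geq3$, the $C^1$ topology cannot be replaced by the $C^2$ topology. Suppose that the hypersurface contains a small piece, around the origin, of the graph of
\[h=\tfrac16(x_1^3+x_2^3)+x_1x_2x_3+\tfrac12(x_3^2+\dots+x_n^2).\]
The Schur complement of the last block of size $n-2$ in $\p^2h$ is
\[\begin{pmatrix}x_1&x_3\\x_3&x_2\end{pmatrix}+O(|x|^2).\]
On the slice $\R^3\times\{0\}$, it has an isolated zero of degree $\pm1$. A zero persists under every $C^2$-small perturbation of $h$, and it is a point of corank two.
\end{remark}

\begin{remark}
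By the statement for families, every regular homotopy of closed cooriented hypersurfaces of $\R^{n+1}$ is $C^1$-close to one whose Gauss map is a fold map at all times. In general, the ends of a family have to be perturbed as well. The degenerate set of a path of simple fields moves by an isotopy, so such a path cannot join a positive definite field to a negative definite one. For hedgehogs in $\R^3$, a more precise statement is proved in \cite{MM}.
\end{remark}

\subsection{Projective hyperplanes and projective hedgehogs}

We close by showing that the one-sided case behaves differently.

\begin{theorem}\label{thm: mobius}
Let $n\geq3$.
\begin{enumerate}
\item If an immersion $\RP^n\to\RP^{n+1}$ is homotopic to the inclusion of a hyperplane, then its dual front has a singular point which is not a cuspidal edge.
\item Every projective hedgehog in $\R^{n+1}$ has a singular point which is not a cuspidal edge.
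\end{enumerate}
\end{theorem}

\begin{proof}
Let $\iota$ be the antipodal map of $S^n$, and let $\pi\colon S^n\to\RP^n$ be the projection. In (1), the normal bundle is the non-trivial line bundle $\lambda$, since its first Stiefel-Whitney class depends only on the homotopy class of the immersion. Hence $\II$ lifts to a field $A$ on $S^n$ with $\iota^*A=-A$. In (2), the field $A=\nabla^2h+hg$ has the same property. By Proposition \ref{prop: dictionary}, it is enough to show that such a field cannot be simple.

Suppose that it is. Let $\mu_1\leq\dots\leq\mu_n$ be its eigenvalues in the round metric, so that $\mu_i\circ\iota=-\mu_{n+1-i}$. By Lemma \ref{lem: criterion} and compactness, the sets $\{|\mu_i|<\delta\}$ are pairwise disjoint for small $\delta$. Shrinking $\delta$, we may assume that the $i$-th set carries a unique unit $\mu_i$-eigenvector field $k_i$ with $(\nabla_{k_i}A)(k_i,k_i)>0$. The vector fields
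\[K_i=\max(\delta-|\mu_i|,0)\,k_i\]
are continuous on $S^n$ and satisfy $d\iota(K_i)=-K_{n+1-i}\circ\iota$.

On the bundle $\mathcal E=TS^n\oplus\R^n$, consider the quadratic form
\[Q(v,s)=A(v,v)+2\sum_is_i\langle K_i,v\rangle-\sum_i\mu_is_i^2.\]
In a basis of eigenvectors of $A$, it splits into $n$ blocks of size two, with determinants $-\mu_i^2-|K_i|^2<0$. So $Q$ is non-degenerate, and its positive and negative eigenbundles $\mathcal E_+$ and $\mathcal E_-$ have rank $n$. We lift $\iota$ to the isometric involution
\[(v,s_1,\dots,s_n)\mapsto(d\iota(v),s_n,\dots,s_1).\]
This changes the sign of $Q$, and hence exchanges $\mathcal E_+$ and $\mathcal E_-$. Computing the quotient of $\mathcal E$ in two ways, we obtain
\[T\RP^n\oplus\R^{\lceil n/2\rceil}\oplus\lambda^{\oplus\lfloor n/2\rfloor}\cong\pi_*\mathcal E_+.\]

The bundle $\mathcal E_+$ is trivial over the equator $S^{n-1}$, because the equator bounds a hemisphere. Thus $\pi_*\mathcal E_+$ restricts to $(\R\oplus\lambda)^{\oplus n}$ over $\RP^{n-1}$. Taking total Stiefel-Whitney classes in $H^*(\RP^{n-1};\mathbb Z/2)=(\mathbb Z/2)[a]/(a^n)$, we get
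\[(1+a)^{n+1+\lfloor n/2\rfloor}=(1+a)^n.\]
Hence $(1+a)^m=1$ for $m=\lfloor n/2\rfloor+1$. But $m\leq n-1$ when $n\geq3$, so the term $a^m$ of $(1+a)^m$ is non-zero. This is a contradiction.
\end{proof}

\end{document}
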